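\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LX}{\mathcal{L}_X}
\newcommand{\SA}{\mathcal{SA}}
\newcommand{\F}{\mathcal{F}}

\title{Flexibility and Rigidity of Strongly Adapted Contact Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which non-vanishing vector fields on a compact 3-manifold, with arbitrary behavior along the boundary, admit a strongly adapted contact form. The maximal invariant set must be saddle hyperbolic, and the only other obstruction is a relative Euler class. This extends Hozoori's characterization of Anosov 3-flows and follows from an $h$-principle, valid for adaptations of every finite order. We also characterize the contact structures which are defined by such a form, and show that on a closed manifold only algebraic Anosov flows have adaptations of infinite order.
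\end{abstract}

\tableofcontents

\section{Introduction}

Uniform hyperbolicity describes what a flow does in infinite time, whereas the contact condition can be checked at a single point. In dimension 3 the two are nevertheless closely tied. Mitsumatsu \cite{mit} and Eliashberg--Thurston \cite{et} found that a flow on a closed 3-manifold is {\em projectively Anosov} exactly when it directs the intersection of a transverse pair $(\xi_-,\xi_+)$ of negative and positive contact structures. Such a pair is a {\em bi-contact structure supporting} the flow. Anosov flows were later singled out in this class through 4-dimensional Liouville geometry \cite{hoz3,massoni}.

A 3-dimensional characterization is due to Hozoori \cite{hoz}. Call a positive contact form $\alpha$ {\em strongly adapted} to a vector field $X$ if $\alpha(X)=0$ and $\LX\alpha$ is a negative contact form. The main theorem of \cite{hoz} says that, on a closed manifold, such a form exists if and only if $X$ is Anosov with orientable invariant bundles. Being local, the condition is well suited to cutting and pasting, and it appears in work on surgery \cite{sal}, gluing \cite{ps,plugs} and veering triangulations \cite{tsang}. This makes it important to know what it means when the manifold is not closed, a question raised in \cite[\S1.2]{hoz}.

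The closest result in this direction is again by Hozoori \cite{plugs}. He notes that on a compact invariant set strong adaptation is equivalent to saddle hyperbolicity, and he studies hyperbolic {\em plugs} \cite{bby}, where $X$ is transverse to the boundary. For these he shows that suitably admissible boundary data have a non-empty contractible space of strongly adapted extensions. In particular, hyperbolic plugs with filling boundary laminations carry (unoriented) strongly adapted forms. For flows with tangencies along the boundary, Pinsky--Salmoiraghi \cite{ps} construct examples with quasi-transverse boundary.

\vskip0.4cm
\textbf{1.1 The main result:}
We answer the question for all compact manifolds, with no assumption on the boundary or on the position of $X$ along it. We say that a 1-form $\alpha$ with $\alpha(X)=0$ has {\em order $k$} if $\LX^j\alpha$ is a contact form of sign $(-1)^j$ for $0\le j\le k$. Thus order 1 means strongly adapted. See Section~\ref{s2} for the remaining terminology.

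\begin{mainthm}\label{A}
Let $X$ be a $C^\infty$ non-vanishing vector field on a compact oriented 3-manifold $K$, possibly with boundary. Let $\Lambda$ be the union of the orbits which stay in $K$ for all time. TFAE:

(1) $\Lambda$ is saddle hyperbolic (possibly empty), and its weak unstable bundle extends to a continuous cooriented plane field on $K$ containing $X$;

(2) there is a contact form on $K$ strongly adapted to $X$;

(3) $X$ is supported by a cooriented bi-contact structure $(\xi_-,\xi_+)$ such that $\xi_-$ contains a Reeb vector field of $\xi_+$;

(4) $X$ is tangent to a positive contact structure having a Reeb vector field $R$ for which $(X,[R,X],R)$ is an oriented basis;

(5) for every $k\geq1$ there is a form of order $k$ on $K$.

\noindent The same holds if $K$ is any compact subset of an oriented 3-manifold on which $X$ is defined.
\end{mainthm}

When $K$ is closed we have $\Lambda=K$, and we recover the main theorem of \cite{hoz} together with its finite order refinement \cite[\S1.3]{hoz}. In general the extension condition in (1) is needed: Example~\ref{ex} gives a flow on a ball, with $\Lambda$ a single saddle orbit with orientable bundles, which has no strongly adapted form. Coorientations can be dropped (Remark~\ref{twist}). For non-compact manifolds we prove a version with uniform bounds (Proposition~\ref{noncompact}). Unlike \cite{plugs}, we do not prescribe boundary values, so the gluing theorems of that paper are not consequences of ours.

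\vskip0.4cm
\textbf{1.2 The space of strong adaptations:}
Let $\SA^k$ be the space of forms of order $k$ on $K$, for the fixed vector field $X$. Let $\F$ be the space of {\em formal adaptations}. These are the continuous non-vanishing 1-forms on $K$ which annihilate $X$ and whose kernels over $\Lambda$ lie in the appropriate pair of quadrants between the invariant bundles (Definition~\ref{formal}). Each of them determines an orientation $o$ of the unstable bundle $E^u$ of $\Lambda$. Each such $o$ gives a relative Euler class $e(o)\in\check H^2(K,\Lambda;\Z)$ of $TK/\langle X\rangle$, in \v{C}ech cohomology.

\begin{mainthm}\label{B}
If $\Lambda$ is saddle hyperbolic, the natural map $\SA^k\to\F$ is a weak homotopy equivalence for every $1\le k<\infty$. The subspace $\SA^k_o$ of forms inducing $o$ is non-empty if and only if $e(o)=0$, and in that case
$$\pi_0(\SA^k_o)\simeq\check H^1(K,\Lambda;\Z),\qquad \pi_1(\SA^k_o)\simeq\check H^0(K,\Lambda;\Z),\qquad \pi_j(\SA^k_o)=0\ \text{ for }j\ge2.$$
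\end{mainthm}

For $K$ closed and $k=1$, this is the (weak) contractibility of the fibers of the acyclic fibration in \cite{hoz}. A similar statement for Liouville pairs on closed manifolds is due to Massoni \cite{massoni}.

\vskip0.4cm
\textbf{1.3 Prescribing the contact structure:}
One can also fix the contact structure and ask for a strongly adapted form defining it. The answer involves neither an invariant splitting nor a second contact structure. Here and below, vectors are taken modulo $X$.

\begin{mainthm}\label{C}
Let $K$ and $X$ be as in Theorem~\ref{A}, and let $\xi$ be a cooriented positive contact structure containing $X$. Then $\xi$ is defined by a strongly adapted form if and only if there is no non-zero vector $v$, at a point $x\in K$, of any of the following types:

(a) $v\in\xi$ and $X^t_*v\in\xi$ for some $t>0$ with $X^{[0,t]}(x)\subset K$ (conjugate points);

(b) $v\in\xi$, and $X^t_*v$ is bounded along a half-orbit of $x$ contained in $K$;

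(c) $x\in\Lambda$, and $X^t_*v$ is bounded for $t\in\R$.
\end{mainthm}

This is an analogue, for arbitrary Legendrian flows and with boundary, of Eberlein's criterion for a geodesic flow to be Anosov \cite{eberlein}. For closed manifolds, \cite{hoz} treats the case where $X$ is already known to be Anosov and $\xi$ belongs to a supporting bi-contact structure. A related curvature criterion for thermostats is due to Echevarr\'ia Cuesta--Marshall Reber \cite{em}; see Remark~\ref{thermo}.

\vskip0.4cm
\textbf{1.4 Adaptations of infinite order:}
The form in Theorem~\ref{A}(5) depends on $k$, and we show that this is unavoidable. We call $X$ {\em algebraic} if it is induced on a compact quotient $\Gamma\backslash H$, with $H=\widetilde{SL}_2(\R)$ or $H=\mathrm{Sol}$, by a left invariant vector field whose adjoint action has eigenvalues $0,\pm\lambda$ with $\lambda>0$.

\begin{mainthm}\label{D}
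Let $X$ be a $C^\infty$ non-vanishing vector field on a closed connected oriented 3-manifold. There is a single form $\alpha$ which has order $k$ for all $k$ if and only if $X$ is algebraic. In that case $\LX^2\alpha=\lambda^2\alpha$.
\end{mainthm}

\textbf{1.5 Gauge conjugation:}
Two ingredients replace the asymptotic synchronization of \cite{hoz}. Over $\Lambda$ we invert $\LX$, in the spirit of Mather \cite{mather}. Away from $\Lambda$ we change the equation instead of the form: we modify $\LX$ so that a given formal adaptation becomes a solution. We then show that any modification supported away from $\Lambda$ is undone by a bundle automorphism (Theorem~\ref{gauge}). This step never refers to the boundary, which is why tangencies cause no difficulty.

\vskip0.4cm
\textbf{Organization:} Section~\ref{s2} sets up the linear theory. Section~\ref{s3} proves Theorem~\ref{A}, assuming the gauge conjugation theorem of Section~\ref{s4}. Theorems~\ref{B}, \ref{C} and \ref{D} are proved in Sections~\ref{s5}, \ref{s6} and \ref{s7}.

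\section{Legendrian flows and saddle hyperbolicity}\label{s2}

\begin{convention}
$M$ is an oriented 3-manifold without boundary, $X$ is a smooth complete non-vanishing vector field on $M$ with flow $X^t$, $K\subset M$ is compact, and $\Lambda=\bigcap_tX^t(K)$. We put $N=TM/\langle X\rangle$. A {\em form} is a section of $N^*$, i.e.\ a 1-form annihilating $X$. We write $\dot\alpha=\LX\alpha$ and $\alpha^{(j)}=\LX^j\alpha$.
\end{convention}

A compact manifold with boundary is brought into this setting by attaching an open collar, extending $X$, and slowing it down away from $K$ to make it complete. A condition {\em on $K$} is imposed at each point of $K$.

Orient $N$ by $\iota_X\Omega$, where $\Omega$ is a positive volume form. Since $\iota_X(\alpha\wedge d\alpha)=\dot\alpha\wedge\alpha$, a form is positive contact exactly when $\dot\alpha\wedge\alpha>0$. So $\alpha$ has order $k$ when
$$(-1)^j\,\alpha^{(j+1)}\wedge\alpha^{(j)}>0\qquad\text{for }0\le j\le k.$$
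We use this as the definition also for forms which are only {\em $C^{k+1}$ along the flow}, meaning that $\alpha,\dots,\alpha^{(k+1)}$ exist and are continuous.

If $\alpha$ is contact, then $(\alpha,\dot\alpha)$ is a frame of $N^*$, and we define functions $a,b$ by
\begin{equation}\label{ab}
\ddot\alpha=a\alpha+b\dot\alpha .
\end{equation}
As $\ddot\alpha\wedge\dot\alpha=-a\,\dot\alpha\wedge\alpha$, a positive contact form is strongly adapted if and only if $a>0$. Its Reeb vector field $R$ satisfies $\dot\alpha(R)=d\alpha(X,R)=0$. Hence $\ker\dot\alpha=\langle X,R\rangle$ and
$$(\alpha\wedge d\alpha)(X,[R,X],R)=\dot\alpha([R,X])=\ddot\alpha(R)=a.$$
Thus, as in \cite{hoz}, conditions (2), (3) and (4) of Theorem~\ref{A} are pointwise reformulations of one another.

For $v\in N$, the {\em Jacobi field} $y(t)=\alpha(X^t_*v)$ has $\dot y=\dot\alpha(X^t_*v)$ and solves $\ddot y=ay+b\dot y$.

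A closed invariant set $Z$ is {\em saddle hyperbolic}, for a given norm on $N$, if $N|_Z=E^s\oplus E^u$ for continuous invariant line bundles which are uniformly exponentially contracted by $X^t_*$ and $X^{-t}_*$, respectively, as $t\to+\infty$. For compact $Z$ the norm is irrelevant, and this is the usual notion by \cite{doering}. The weak unstable bundle is the preimage of $E^u$ in $TM$. Over $Z$ we decompose forms as $\alpha=\alpha_u+\alpha_s$, with $\alpha_u|_{E^s}=0$ and $\alpha_s|_{E^u}=0$. This decomposition commutes with $\LX$. If $\dot\alpha_u=r_u\alpha_u$ and $\dot\alpha_s=r_s\alpha_s$, then
\begin{equation}\label{sign}
\dot\alpha\wedge\alpha=(r_u-r_s)\,\alpha_u\wedge\alpha_s .
\end{equation}

The next lemma is the classical Riccati argument for negatively curved geodesic flows.

\begin{lemma}\label{riccati}
Let $\alpha$ be a form over a closed invariant set $Z$ which is $C^2$ along the flow. Suppose that $\dot\alpha\wedge\alpha\ne0$ and $a>0$, and that $a$, $1/a$ and $b$ are bounded. Then $Z$ is saddle hyperbolic for the norm $|\alpha(v)|+|\dot\alpha(v)|$. The forms $\alpha_u,\alpha_s$ vanish nowhere, and $\dot\alpha_u=r_u\alpha_u$, $\dot\alpha_s=r_s\alpha_s$ with $r_s<0<r_u$.
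\end{lemma}

\begin{proof}
The slope $u=\dot y/y$ of a Jacobi field solves $\dot u=a+bu-u^2$. There are constants $0<\epsilon<A$ such that the right side is positive for $|u|\le\epsilon$ and negative for $|u|\ge A$. So $[\epsilon,A]$ is forward invariant and $[-A,-\epsilon]$ is backward invariant. By nested compactness, each orbit carries a solution $r_u$ with values in $[\epsilon,A]$ for all time, and a solution $r_s$ with values in $[-A,-\epsilon]$ for all time.

The corresponding lines $E^u$ and $E^s$ are uniformly expanded and contracted, since $y(t)=y(0)\exp\int_0^tu$. Therefore $E^u$ is the set of vectors bounded in the past, and $E^s$ is the set of vectors bounded in the future. In particular $r_u$ and $r_s$ are unique. By continuous dependence of solutions their graphs are closed, so these bounded functions are continuous. Finally, $\alpha$ is non-zero on both lines, with $\dot\alpha=r_u\alpha$ on $E^u$ and $\dot\alpha=r_s\alpha$ on $E^s$.
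\end{proof}

Let $Z$ be saddle hyperbolic. For a continuous form $\beta$ over $Z$ with bounded components, put
\begin{equation}\label{green}
G\beta=\int_0^\infty (X^{-t})^*\beta_u\,dt-\int_0^\infty (X^{t})^*\beta_s\,dt .
\end{equation}
The integrals converge exponentially, and $\LX G\beta=\beta$. If $\beta_u$ and $\beta_s$ vanish nowhere, then $(G\beta)_u$ is a positive multiple of $\beta_u$ and $(G\beta)_s$ is a negative multiple of $\beta_s$. So $\alpha=G\beta$ has $r_s<0<r_u$, and \eqref{sign} gives
\begin{equation}\label{flip}
\operatorname{sign}(\dot\alpha\wedge\alpha)=\operatorname{sign}(\alpha_u\wedge\alpha_s)=-\operatorname{sign}(\beta_u\wedge\beta_s).
\end{equation}

\begin{remark}\label{abstract}
A {\em derivation} of a vector bundle is a linear operator $\nabla$ on sections with $\nabla(f\sigma)=(Xf)\sigma+f\nabla\sigma$. It defines parallel transport along orbits. Lemma~\ref{riccati} and \eqref{green}--\eqref{flip} use only differential equations along orbits. They hold verbatim for any plane bundle with a derivation in place of $(N^*,\LX)$, and with a continuous parameter.
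\end{remark}

We return to smooth forms by two standard approximation lemmas. The second is a variant of a theorem of Palais \cite{palais}.

\begin{lemma}\label{smooth}
Let $\beta$ be a form over a closed invariant set $Z$ which is $C^j$ along the flow. There are smooth forms on $M$ which converge to $\beta$ uniformly on $Z$, together with their first $j$ derivatives along the flow.
\end{lemma}

\begin{proof}
By a locally finite partition of unity, it suffices to treat compactly supported $\beta$, with approximations supported near its support. Put $\beta_\rho=\int\rho(t)(X^t)^*\beta\,dt$ for a mollifier $\rho$. If $\rho$ is concentrated near $0$, then $\beta_\rho$ is close to $\beta$ in the required sense. Fix such a $\rho$. The flow derivatives of $\beta_\rho$ are obtained by differentiating $\rho$, so they depend continuously on $\beta$ in the $C^0$ norm. Hence $\gamma_\rho$ works for any smooth form $\gamma$ on $M$ which is supported near the support of $\beta$ and is sufficiently $C^0$-close to $\beta$ on $Z$.
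\end{proof}

\begin{lemma}\label{dense}
Let $r:V\to W$ be a continuous linear map of Fr\'echet spaces with dense image, and let $O\subset W$ be open. Then $r:r^{-1}(O)\to O$ is a weak homotopy equivalence.
\end{lemma}

\begin{proof}
Let $f:D^m\to O$ have a lift over $\partial D^m$, and extend that lift to a map $\tilde f:D^m\to V$. Choose a convex open neighborhood $U$ of $0$ with $f(D^m)+U\subset O$. The condition $rF-f\in U$ is met by $F=\tilde f$ near $\partial D^m$, and by a constant $F$ near any interior point. A partition of unity gives $F:D^m\to V$ which meets it everywhere and equals $\tilde f$ on $\partial D^m$. The linear homotopy from $f$ to $rF$ stays in $O$ and is constant on $\partial D^m$.
\end{proof}

From now on, $\SA^k$ is the set of smooth forms on $M$ which have order $k$ on $K$, with the compact-open $C^\infty$ topology. If $K$ is a manifold with boundary, Lemma~\ref{dense} shows that using forms defined only on $K$ gives the same weak homotopy type.

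\section{Strong adaptations on compact sets}\label{s3}

By Lemma~\ref{riccati}, a form strongly adapted on $K$ forces $\Lambda$ to be saddle hyperbolic. By \eqref{sign}, it also satisfies $\alpha_u\wedge\alpha_s>0$ on $\Lambda$. This leads to the following definition.

\begin{definition}\label{formal}
Let $\Lambda$ be saddle hyperbolic. A {\em formal adaptation} is a continuous non-vanishing form $\sigma$ over $K$ with $\sigma_u\wedge\sigma_s>0$ on $\Lambda$. It induces the orientation $o$ of $E^u$ for which $\sigma_u$ is positive. We write $\F$ for the space of formal adaptations, and $\F^\infty$ for the space of smooth forms on $M$ which restrict to one.
\end{definition}

Once $o$ is fixed, the condition over $\Lambda$ says that $\sigma$ lies in a field $Q_o$ of open convex quadrants. We first solve the problem over $\Lambda$.

\begin{proposition}\label{local}
Let $\Lambda$ be saddle hyperbolic and let $o$ be an orientation of $E^u$. The space of smooth forms on $M$ which are strongly adapted on $\Lambda$ and induce $o$ is non-empty and weakly contractible.
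\end{proposition}

\begin{proof}
Let $\mathcal B^j$ be the Banach space of forms over $\Lambda$ which are $C^j$ along the flow. By Lemmas~\ref{smooth} and \ref{dense}, it suffices to show that the open set $O\subset\mathcal B^2$ of strongly adapted forms inducing $o$ is non-empty and contractible.

Hyperbolicity rules out non-zero invariant continuous forms, so $\LX:\mathcal B^2\to\mathcal B^1$ is an isomorphism with inverse $G$. It maps $O$ onto
$$S=\{\beta\in\mathcal B^1:\ \beta_u\text{ is positive for }o,\quad \beta_u\wedge\beta_s<0,\quad\dot\beta\wedge\beta<0\}.$$
Indeed, $\LX(O)\subset S$ by Lemma~\ref{riccati}, and $G(S)\subset O$ by \eqref{flip}.

Again by \eqref{flip}, $S$ contains $\beta^0=G\gamma$ for any continuous section $\gamma$ of $Q_o$. Let $r^0_u,r^0_s$ be the rates of $\beta^0$. By \eqref{sign}, the elements of $S$ are exactly the forms $e^f\beta^0_u+e^g\beta^0_s$, where $f,g$ are $C^1$ along the flow and
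$$r_u^0+Xf>r_s^0+Xg.$$
This is a convex condition on $(f,g)$.
\end{proof}

The next theorem is the core of the paper. Its last step relies on Section~\ref{s4}.

\begin{theorem}\label{deform}
Let $\Lambda$ be saddle hyperbolic and $m\ge0$. Every continuous map $\sigma:(D^m,\partial D^m)\to(\F^\infty,\SA^1)$ is homotopic in $\F^\infty$, relative to $\partial D^m$, to a map into $\SA^1$.
\end{theorem}

\begin{proof}
{\em Step 1: near $\Lambda$.} All the forms $\sigma_p$ induce the same $o$. By Proposition~\ref{local}, $\sigma|_{\partial D^m}$ extends to a family $\beta_p$, $p\in D^m$, of smooth forms which are strongly adapted on $\Lambda$ and induce $o$. Over $\Lambda$ both $\sigma_p$ and $\beta_p$ lie in $Q_o$. So the segment between them avoids zero over some neighborhood of $\Lambda$, for all $p$. Take a cutoff $\chi$ supported in this neighborhood and equal to $1$ near $\Lambda$, and deform by $\sigma_p+s\chi(\beta_p-\sigma_p)$, $s\in[0,1]$.

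We may thus assume that the open set $Y=\{(p,x):\sigma_p\text{ is strongly adapted at }x\}$ contains the compact set
$$\Sigma=(D^m\times\Lambda)\cup(\partial D^m\times K).$$

{\em Step 2: changing the derivation.} Choose a smooth $\psi:D^m\times M\to[0,1]$ with compact support in $Y$, equal to $1$ on an open neighborhood $V$ of $\Sigma$. Choose an open neighborhood $W$ of $K$ on which no $\sigma_p$ vanishes, and with $\partial D^m\times W\subset V$. Let $\sigma_p^\perp$ be the quarter turn of $\sigma_p$, for some smooth metric, with $\sigma_p^\perp\wedge\sigma_p>0$ on $W$. Then
$$\tau_p=\psi\dot\sigma_p+(1-\psi)\sigma_p^\perp\qquad\text{satisfies}\qquad\tau_p\wedge\sigma_p>0\ \text{ on }W.$$
Let $a_p>0$ and $b_p$ be the coefficients \eqref{ab} of $\sigma_p$ on $Y$. Define a derivation $\nabla_p$ of $N^*|_W$ by its values on the frame $(\sigma_p,\tau_p)$:
\begin{equation}\label{newder}
\nabla_p\sigma_p=\tau_p,\qquad\nabla_p\tau_p=(\psi a_p+1-\psi)\,\sigma_p+\psi b_p\,\tau_p .
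\end{equation}
It agrees with $\LX$ over $V\cap(D^m\times W)$. The difference $\nabla_p-\LX$ is a bundle endomorphism. Multiply it by a cutoff which has compact support in $W$ and equals $1$ near $K$, and call the result $B_p$. Then $B_p$ vanishes on a neighborhood of $\Lambda$ independent of $p$, and $B_p=0$ for $p\in\partial D^m$.

{\em Step 3: changing it back.} Theorem~\ref{gauge} gives automorphisms $g_{s,p}$ of $N^*$, $s\in[0,1]$. They equal the identity for $s=0$, for $p\in\partial D^m$, and near $\Lambda$, and they satisfy $\LX\circ g_{1,p}=g_{1,p}\circ\nabla_p$ near $K$. So $g_{s,p}\sigma_p$ is a homotopy in $\F^\infty$ relative to $\partial D^m$.

Its end $\alpha_p=g_{1,p}\sigma_p$ has $\dot\alpha_p=g_{1,p}\tau_p$ near $K$. Since $\det g_{1,p}>0$, we get $\dot\alpha_p\wedge\alpha_p>0$. By \eqref{newder}, the coefficient $a$ of $\alpha_p$ is $\psi a_p+1-\psi>0$. Hence $\alpha_p\in\SA^1$.
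\end{proof}

To raise the order we take primitives. Let $\Gamma_X$ be the Fr\'echet space of forms on $M$ which are $C^\infty$ along the flow, with locally uniform convergence of all flow derivatives. Let $O^k_+\subset\Gamma_X$ be the open set of forms of order $k$ on $K$. Let $O^k_-$ be the same set for the opposite orientation of $M$.

\begin{lemma}\label{prim}
Let $k\geq1$. For every continuous $\beta:D^m\to O^k_\mp$ there is a continuous $\gamma:D^m\to O^{k+1}_\pm$ with $\dot\gamma_p=\beta_p$ near $K$.
\end{lemma}

\begin{proof}
On a neighborhood of $K$ independent of $p$, we have $\dot\beta_p\wedge\beta_p\neq0$ and $\ddot\beta_p=a\beta_p+b\dot\beta_p$ with $a>0$. Let $\chi$ be a cutoff with compact support in that neighborhood, equal to $1$ near $K$. On the trivial plane bundle over $D^m\times M$, with frame $(e,e')$, define a derivation by
$$\nabla e=e',\qquad\nabla e'=(\chi a+1-\chi)e+\chi b\,e'.$$
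By Remark~\ref{abstract}, Lemma~\ref{riccati} applies to $e$ over all of $D^m\times M$. So $Ge$ is a continuous section with $\nabla Ge=e$, and it is therefore $C^\infty$ along the flow. By \eqref{sign} and \eqref{flip}, $e\wedge Ge$ and $e'\wedge e$ have opposite signs.

Near $K$, the identification $(e,e')=(\beta_p,\dot\beta_p)$ carries $\nabla$ to $\LX$. Transport $Ge$ by this identification and cut it off away from $K$ to obtain $\gamma_p$. Then $\dot\gamma_p=\beta_p$ near $K$, and $\dot\gamma_p\wedge\gamma_p$ has the sign opposite to that of $\dot\beta_p\wedge\beta_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
We have seen that (2), (3) and (4) are equivalent, and (5) implies (2).

$(2)\Rightarrow(1)$. The set $\Lambda$ is saddle hyperbolic and $\alpha$ is a formal adaptation. Extend $\alpha_u$ from $\Lambda$ to a continuous form $\eta$ on $K$. Let $\chi$ be a continuous cutoff equal to $1$ on $\Lambda$ and supported where $\eta\wedge\alpha>0$. Then $\alpha-\chi\eta$ vanishes nowhere and equals $\alpha_s$ on $\Lambda$. Its kernel is the required plane field.

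$(1)\Rightarrow(5)$. Let $\eta$ be a continuous non-vanishing form on $K$ defining the plane field, so that $\eta=\eta_s$ on $\Lambda$. Choose a continuous form $\zeta$ on $K$ with $\zeta=\zeta_u$ and $\zeta\wedge\eta>0$ on $\Lambda$. For small $\epsilon>0$, the form $\eta+\epsilon\zeta$ is a formal adaptation, and so is any smooth form close to it. Theorem~\ref{deform} with $m=0$ gives a strongly adapted form.

Condition (1) does not involve the orientation of $M$, so both $O^1_+$ and $O^1_-$ are non-empty. By Lemma~\ref{prim}, every $O^k_\pm$ is non-empty. By Lemma~\ref{smooth}, it contains a smooth form.
\end{proof}

\begin{example}\label{ex}
In cylindrical coordinates on $\R^3$, consider the smooth non-vanishing vector field
$$X=\partial_\theta-zr\,\partial_r+(1-r^2)\,\partial_z,$$
and let $K$ be the ball of radius $2$. The axis is an unbounded orbit. Off the axis, $\ell=\ln r$ satisfies $\dot\ell=-z$ and $\ddot\ell=e^{2\ell}-1$. As $\ddot\ell$ has the sign of $\ell$, every orbit with $\ell\not\equiv0$ is unbounded. So $\Lambda$ is the circle $\{r=1,\,z=0\}$. It is a saddle orbit, with invariant lines spanned by $\partial_r\pm\sqrt2\,\partial_z$.

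On the disc $\{r\le1,\,z=0\}$, the section $r\partial_r$ of $N$ has a single zero, which is non-degenerate. Along $\Lambda$ this section is transverse to $E^s$, hence homotopic through non-vanishing sections to a section of $E^u$. So $E^u$ does not extend to an oriented line subbundle of $N$ over the disc. Therefore $K$ carries no strongly adapted form, although $N|_K$ is trivial.
\end{example}

\begin{remark}\label{twist}
The proofs of Theorems~\ref{A}, \ref{B} and \ref{C} apply without change to forms with values in a real line bundle with structure group $\{\pm1\}$. These are the unoriented contact forms of \cite{plugs}. Thus an unoriented strongly adapted form exists if and only if $\Lambda$ is saddle hyperbolic and its weak unstable bundle extends to a continuous plane field on $K$ containing $X$.
\end{remark}

For non-compact manifolds we have the following uniform version.

\begin{proposition}\label{noncompact}
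Fix a continuous Euclidean norm on $N$. TFAE:

(1) $\sup_{|t|\le1}\|X^t_*\|<\infty$, the whole of $M$ is saddle hyperbolic, and $E^u$ is orientable;

(2) there is a smooth strongly adapted form on $M$ such that $a$, $1/a$ and $b$ are bounded, and $|\alpha(v)|+|\dot\alpha(v)|$ is uniformly comparable to $|v|$.
\end{proposition}

\begin{proof}
Lemma~\ref{riccati} and the Jacobi equation give $(2)\Rightarrow(1)$.

Assume (1). For a fixed large $T$, unit vectors $v_u\in E^u$ and $v_s\in E^s$ at the same point satisfy $|X^T_*(v_u-v_s)|\ge1$. So the angle between the two bundles is bounded below. Take $\beta$ with unit components and $\beta_u\wedge\beta_s>0$, and put $\alpha=G^2\beta$.

The forms $\alpha_u,\dot\alpha_u,\ddot\alpha_u$ are positive multiples of $\beta_u$, and $\alpha_s,-\dot\alpha_s,\ddot\alpha_s$ are positive multiples of $\beta_s$. The factors are bounded above by hyperbolicity, and bounded below by considering the part $0\le t\le1$ of \eqref{green}. Hence $\alpha,\dot\alpha,\ddot\alpha$ are bounded, while $\dot\alpha\wedge\alpha$ and $\dot\alpha\wedge\ddot\alpha$ are uniformly positive. These bounds imply those in (2), and they persist under the approximation of Lemma~\ref{smooth}.
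\end{proof}

\section{The gauge conjugation process}\label{s4}

This section uses neither hyperbolicity nor the dimension of $M$. We combine Moser's path method \cite{moser} with a solvability lemma. The lemma adapts the classical argument for $Xh=f$ on compact sets without complete orbits; see \cite[\S6.4]{dh}.

\begin{lemma}\label{solve}
Let $U$ be an open neighborhood of $\Lambda$, and let $\nabla$ be a smooth derivation of a vector bundle over $M$. There is a linear map $f\mapsto h$, from smooth sections vanishing on $U$ to smooth sections, such that $\nabla h=f$ near $K$ and $h=0$ near $\Lambda$. These two neighborhoods do not depend on $(\nabla,f)$, and $h$ depends continuously on $(\nabla,f)$.
\end{lemma}

\begin{proof}
The orbit of any point of $K\setminus U$ leaves $K$ at some positive or negative time. So $K\setminus U$ is covered by the interiors of finitely many compact sets $W_i$, disjoint from $\Lambda$, for which there are $t_i\in\R$ with $X^{t_i}(W_i)\cap K=\emptyset$. Choose smooth $\phi_i$ supported in $W_i$ with $\sum\phi_i=1$ near $K\setminus U$. Then $\sum\phi_if=f$ near $K$.

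Let $\Phi^t$ push sections forward by parallel transport for time $t$. It moves supports by $X^t$, and $\partial_t\Phi^t=-\nabla\Phi^t$. Put
$$h=\sum_i\int_0^{t_i}\Phi^t(\phi_if)\,dt,\qquad\text{so that}\qquad\nabla h=\sum_i\phi_if-\sum_i\Phi^{t_i}(\phi_if).$$
The last sum is supported in $\bigcup_i X^{t_i}(W_i)$, which misses $K$. The section $h$ is supported in the union of the sets $X^t(W_i)$, for $t$ between $0$ and $t_i$. This union is compact, and it misses $\Lambda$ because $\Lambda$ is invariant. Continuity follows from the formula.
\end{proof}

\begin{theorem}\label{gauge}
Let $B_p$, $p\in D^m$, be a continuous family of smooth endomorphisms of $N^*$ vanishing on a fixed neighborhood of $\Lambda$. There is a continuous family of smooth automorphisms $g_{s,p}$, $s\in[0,1]$, such that
$$\LX\circ g_{s,p}=g_{s,p}\circ(\LX+sB_p)\qquad\text{near }K.$$
They equal the identity for $s=0$, near $\Lambda$, and whenever $B_p=0$.
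\end{theorem}

\begin{proof}
We omit $p$ from the notation. The derivation $\nabla^s=\LX+sB$ induces the derivation $h\mapsto[\nabla^s,h]$ of $\mathrm{End}(N^*)$. Lemma~\ref{solve} gives endomorphisms $h_s$ with $[\nabla^s,h_s]=B$ near $K$. They are continuous in $(s,p)$, vanish near $\Lambda$, and vanish identically if $B=0$.

Solve the fiberwise linear equation $\partial_sg_s=g_sh_s$ with $g_0=\mathrm{id}$. Near $K$ we have
$$\partial_s\big(g_s\nabla^sg_s^{-1}\big)=g_s\big(B-[\nabla^s,h_s]\big)g_s^{-1}=0.$$
So $g_s\nabla^sg_s^{-1}=\LX$ there.
\end{proof}

\section{The space of adaptations}\label{s5}

\begin{proof}[Proof of Theorem~\ref{B}]
Write $\SA^k_\pm$ and $\F_\pm$ for the spaces corresponding to the two orientations of $M$. By Lemmas~\ref{smooth} and \ref{dense}, the maps $\F_\pm^\infty\to\F_\pm$ and $\SA^k_\pm\to O^k_\pm$ are weak equivalences. So it suffices to prove that $O^k_\pm\to\F_\pm$ is one. For $k=1$ this follows from Theorem~\ref{deform}. We proceed by induction, for both orientations at once.

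First, $\LX:O^{k+1}_+\to O^k_-$ is a weak equivalence. Indeed, let $\beta:D^m\to O^k_-$ and $\sigma:\partial D^m\to O^{k+1}_+$ satisfy $\dot\sigma=\beta|_{\partial D^m}$, and take $\gamma$ from Lemma~\ref{prim}. Consider the pairs
$$\big((1-s)\beta+s\dot\gamma,\ \ (1-s)\sigma+s\gamma|_{\partial D^m}\big),\qquad s\in[0,1].$$
They are of the same kind as $(\beta,\sigma)$. This is because the first entry does not change near $K$, and the remaining condition $\beta_p\wedge\sigma_p>0$ is convex in $\sigma_p$. At $s=1$ the lift extends over $D^m$, which proves the claim.

Next, choose a continuous metric on $N^*|_K$ for which $\sigma_u\perp\sigma_s$ over $\Lambda$, for all $\sigma$. Let $J$ be the quarter turn with $J\sigma\wedge\sigma>0$. It is a homeomorphism $\F_+\to\F_-$. For $\alpha\in O^{k+1}_+$, both $\dot\alpha$ and $J\alpha$ have positive wedge product with $\alpha$ on $K$. Over $\Lambda$, both lie in the quadrant containing $\alpha_u-\alpha_s$. So $\alpha\mapsto\dot\alpha$ and $\alpha\mapsto J\alpha$ are linearly homotopic as maps $O_+^{k+1}\to\F_-$. The first is a weak equivalence, by the claim and the induction hypothesis. Hence so is $O_+^{k+1}\to\F_+$. The other orientation is symmetric.

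It remains to describe the space $\F_o$ of formal adaptations inducing $o$. View $N^*$ as a complex line bundle. By definition, $e(o)$ is its first Chern class relative to a section of $Q_o$ over $\Lambda$. It vanishes exactly when this section extends over $K$ without zeros, i.e.\ when $\F_o\ne\emptyset$.

In that case, trivialize $N^*|_K$ by an element of $\F_o$. Then $\F_o$ consists of the maps $f:K\to\mathbb C^*$ which, over $\Lambda$, lie in a field of convex open sectors containing $1$. Let $\mathcal E$ be a continuous linear operator extending continuous functions from $\Lambda$ to $K$. The homotopy $f\exp(-s\,\mathcal E\log(f|_\Lambda))$ retracts $\F_o$ onto the space of maps $(K,\Lambda)\to(\mathbb C^*,1)$. Since $\mathbb C^*$ is a $K(\Z,1)$, the homotopy groups of this space are $\pi_j=\check H^{1-j}(K,\Lambda;\Z)$.
\end{proof}

\section{Strong adaptations with a prescribed kernel}\label{s6}

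Let $\alpha$ be any form defining $\xi$ near $K$, and extend its coefficients $a,b$ to compactly supported smooth functions on $M$. Put
$$Pw=-X^2w+b\,Xw+aw.$$
Let $P_x$ be the corresponding ordinary differential operator along $t\mapsto X^t(x)$, so that Jacobi fields solve $P_xy=0$. Substituting $y=w\bar y$ in this equation shows that the coefficient $a$ of the form $\alpha/w$ is $Pw/w$. Thus, for $w>0$,
\begin{equation}\label{super}
\alpha/w\ \text{ is strongly adapted on }K\quad\Longleftrightarrow\quad Pw>0\ \text{ on }K.
\end{equation}
So we are looking for a positive strict supersolution. For elliptic operators this is the theme of \cite{bnv}. Our $P$ is elliptic only along orbits, and the difficulty is to make $w$ regular across them.

A vector of type (a), (b) or (c) in Theorem~\ref{C} amounts to a non-zero Jacobi field $y$ on a non-degenerate closed interval $I\subset\R$, with $X^I(x)\subset K$, such that $y$ and $\dot y$ are bounded and $y$ vanishes at the finite endpoints of $I$. We call such a $y$ a {\em Dirichlet field}.

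\begin{lemma}\label{estimate}
Suppose there is no Dirichlet field. Then there are a compact neighborhood $K'$ of $K$ and a constant $C$ with the following property. For every non-degenerate compact interval $J$ and every $x$ with $X^J(x)\subset K'$, the problem $P_xy=1$, $y|_{\partial J}=0$ has a unique solution. It satisfies $|y|+|\dot y|\le C$, and it is positive in the interior of $J$.
\end{lemma}

\begin{proof}
We first find $K'$ and $C$ such that $\sup(|y|+|\dot y|)\le C\sup|P_xy|$ for all such $x,J$ and all $y\in C^2(J)$ vanishing on $\partial J$.

If there were none, we would have compact neighborhoods $K_n$ decreasing to $K$ and data $(x_n,J_n,y_n)$ in $K_n$ with $\sup|P_{x_n}y_n|\to0$ and $\sup(|y_n|+|\dot y_n|)=1$. After translating, the last supremum is attained at $0\in J_n$. The $\ddot y_n$ are uniformly bounded, and $\dot y_n$ has a zero by Rolle's theorem. So the lengths of the $J_n$ are bounded below. Along a subsequence, $x_n\to x$, the $J_n$ converge to a non-degenerate closed interval $I$, and the $y_n$ converge locally in $C^1$ to a solution $y$ of $P_xy=0$. This solution is bounded together with $\dot y$, vanishes at the finite endpoints, and has $|y(0)|+|\dot y(0)|=1$. Since $X^I(x)\subset K$, it is a Dirichlet field, a contradiction.

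The estimate gives uniqueness, hence existence, and the bound. It also shows that a non-zero solution of $P_xY=0$ has at most one zero in $J$. Adding suitably signed solutions which vanish at the two endpoints gives a solution $Y>0$ on $J$. Then $z=y/Y$ satisfies
$$-\ddot z+(b-2\dot Y/Y)\dot z=1/Y>0,$$
so it has no interior minimum. Hence $z>0$ in the interior.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Suppose that $\alpha$ is strongly adapted and $y$ is a Dirichlet field. We may assume $c=\sup y>0$. Take $t_n$ with $y(t_n)\to c$. If the $t_n$ have a bounded subsequence, then $y$ attains $c$ at an interior point. Otherwise, a subsequence of the translates $y(t_n+\cdot)$ converges to a Jacobi field over $\Lambda$ which attains its maximum $c$ at $0$. In both cases $\ddot y=ac>0$ at the maximum, which is absurd.

Conversely, suppose there is no Dirichlet field, and take $K'$ and $C$ from Lemma~\ref{estimate}. Choose $\delta>0$ with $X^{[-2\delta,2\delta]}(K)\subset K'$, and put $K''=X^{[-\delta,\delta]}(K)$. Let $\rho(t)=1/\cosh(\epsilon t)$, so that $|\dot\rho|\le\epsilon\rho$ and $|\ddot\rho|\le\epsilon^2\rho$. Fix $\epsilon\in(0,1]$ and then $L\ge\delta$ such that
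$$C\epsilon\,(3+\sup|b|)\le\frac12,\qquad 4C\rho(L)<\frac14\int_{-\delta}^\delta\rho .$$

For $x\in K''$, let $J_x\supset[-\delta,\delta]$ be the component of $0$ in $\{t\in[-L,L]:X^t(x)\in K'\}$. Let $y_x$ be the solution on $J_x$ given by Lemma~\ref{estimate}, and put $k_x=\rho y_x$. Then $k_x$ vanishes on $\partial J_x$ and is positive inside. Moreover,
$$|k_x|+|\dot k_x|\le2C\rho,\qquad P_xk_x=\rho-2\dot\rho\,\dot y_x-\ddot\rho\,y_x+b\dot\rho\,y_x\ge\rho/2 .$$
An endpoint $t$ of $J_x$ either is $\pm L$, or satisfies $X^t(x)\in\partial K'$, in which case $X^t(x)\notin K$. Hence $x$ has a neighborhood $W_x$ such that:

(i) $-\ddot k_x(t)+b(z)\dot k_x(t)+a(z)k_x(t)\ge\rho(t)/4$ for all $t\in J_x$ and $z\in X^t(W_x)$;

(ii) $X^t(W_x)\cap K=\emptyset$ for each endpoint $t\ne\pm L$ of $J_x$.

Cover $K''$ by finitely many $W_{x_i}$. Take smooth $\phi_i\ge0$ compactly supported in $W_{x_i}$, with $\sum\phi_i\le1$ everywhere and $\sum\phi_i=1$ on $K''$. Write $k_i,J_i$ for $k_{x_i},J_{x_i}$, and define the smooth function
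$$w(z)=\sum_i\int_{J_i}k_i(t)\,\phi_i(X^{-t}z)\,dt .$$
It is positive on $K$. The derivative of $\phi_i(X^{-t}z)$ along $X$ is $-\partial_t\,\phi_i(X^{-t}z)$. Integrating by parts, and using $k_i|_{\partial J_i}=0$, we get
$$Pw(z)=\sum_i\int_{J_i}\big(-\ddot k_i+b(z)\dot k_i+a(z)k_i\big)\phi_i(X^{-t}z)\,dt+\sum_i\Big[\dot k_i(t)\,\phi_i(X^{-t}z)\Big]_{\partial J_i}.$$

Let $z\in K$. By (i) the integrands are non-negative, and the range $|t|\le\delta$ alone contributes at least $\frac14\int_{-\delta}^\delta\rho$. By (ii) only the boundary terms at $t=\pm L$ survive. As $\sum\phi_i\le1$, their total absolute value is at most $4C\rho(L)$. Thus $Pw>0$ on $K$, and \eqref{super} finishes the proof.
\end{proof}

\begin{remark}\label{thermo}
For a thermostat on a closed surface, $-Pw/w$ is the curvature $\kappa_p$ of \cite{em} in the gauge $p=X\ln w$. It is shown there that, in the absence of conjugate points, transversality of the Green bundles yields a continuous $p$ with $\kappa_p<0$. This detects projective Anosovity. Theorem~\ref{C} decides when $p$ can be taken to be the flow derivative of a smooth function, which forces the flow to be Anosov.
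\end{remark}

\section{Rigidity of adaptations of infinite order}\label{s7}

We use Bernstein's theorem \cite[Chapter IV]{widder}: a smooth function on $(0,\infty)$ with $(-1)^jy^{(j)}\ge0$ for all $j\ge0$ is the Laplace transform of a non-negative measure. By the Cauchy--Schwarz inequality, such a function is log-convex if it is positive. The last step of the proof below, from constant expansion rates to algebraicity, is in the spirit of Green \cite{green}.

\begin{proof}[Proof of Theorem~\ref{D}]
If $X$ is algebraic, there are left invariant forms with $\dot\alpha_u=\lambda\alpha_u$, $\dot\alpha_s=-\lambda\alpha_s$ and $\alpha_u\wedge\alpha_s>0$. By \eqref{sign}, their sum has every order.

Conversely, let $\alpha$ have every order on the closed manifold $M$. Lemma~\ref{riccati} applies to each $\alpha^{(j)}$. So $X$ is Anosov, $\alpha_u^{(j+1)}$ is a positive multiple of $\alpha_u^{(j)}$, and $\alpha_s^{(j+1)}$ is a negative multiple of $\alpha_s^{(j)}$.

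Let $y$ be the Jacobi field of a vector $v$ with $\alpha(v)>0$. If $v\in E^u$, then $y^{(j)}>0$ on $\R$ for all $j$. If $v\in E^s$, then $(-1)^jy^{(j)}>0$ on $\R$ for all $j$. Apply Bernstein's theorem to $y(T-t)$ and $y(T+t)$, respectively, for arbitrary $T$. In both cases $y$ is log-convex. Since $(\ln y)'$ is $r_u$ or $r_s$ along the orbit, we obtain
$$Xr_u\ge0,\qquad Xr_s\ge0 .$$
These derivatives are continuous, because $\alpha_u$ and $\alpha_s$ are $C^\infty$ along the flow.

Let $\Omega$ be the continuous volume form with $\iota_X\Omega=\alpha_u\wedge\alpha_s$, and put $f=r_u+r_s$. Then $(X^t)^*\Omega=\exp\big(\int_0^tf\circ X^\tau\,d\tau\big)\,\Omega$. The total volume does not depend on $t$. Differentiating it twice at $t=0$ gives
$$\int_M(Xf+f^2)\,\Omega=0 .$$
As $Xf\ge0$, this forces $f=0$, and then $Xr_u=Xr_s=0$. A continuous invariant function of an Anosov flow is constant along stable and unstable manifolds, hence constant. So $r_u=-r_s=\lambda$ for a constant $\lambda>0$, and $\ddot\alpha=\lambda^2\alpha$.

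It follows that $\alpha_u=\frac12(\alpha+\dot\alpha/\lambda)$ and $\alpha_s=\frac12(\alpha-\dot\alpha/\lambda)$ are smooth. They are integrable, since $\dot\alpha_u\wedge\alpha_u=\dot\alpha_s\wedge\alpha_s=0$. Thus $d\alpha_u=\theta_1\wedge\alpha_u$ and $d\alpha_s=-\theta_2\wedge\alpha_s$ for smooth 1-forms with $\theta_1(X)=\theta_2(X)=\lambda$. Write $\theta_1-\theta_2=p\,\alpha_u+q\,\alpha_s$ and put $\theta=\theta_1-p\,\alpha_u=\theta_2+q\,\alpha_s$. Then
$$d\alpha_u=\theta\wedge\alpha_u,\qquad d\alpha_s=-\theta\wedge\alpha_s .$$
Differentiating gives $d\theta\wedge\alpha_u=d\theta\wedge\alpha_s=0$, so $d\theta=c\,\alpha_u\wedge\alpha_s$ for a smooth function $c$. The form $\alpha_u\wedge\alpha_s$ is closed, so $d^2\theta=0$ gives $Xc=0$. Hence $c$ is constant.

The frame dual to $(\theta,\alpha_u,\alpha_s)$, whose first member is $X/\lambda$, therefore spans a Lie algebra. This algebra is $\mathfrak{sl}_2(\R)$ if $c\ne0$ and $\mathfrak{sol}$ if $c=0$. Since $M$ is closed and connected, it integrates to a transitive locally free action of the corresponding simply connected group $H$. So $M=\Gamma\backslash H$, and $X$ is left invariant with adjoint eigenvalues $0,\pm\lambda$.
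\end{proof}

\end{document}
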